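# A short proof of the atomic basis theorem for cluster algebras of type $A_2^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerulli Irelli proved that every cluster algebra of type $A_2^{(1)}$, over an arbitrary semifield, has an explicit atomic basis. We give a short elementary proof. One three-term recurrence gives spanning, and one $2\times2$ matrix gives positivity. Linear independence and atomicity then follow together from a degree count and from setting the variables of a cluster equal to $1$.

## 1. Introduction

### The theorem

Let $(\mathbb P,\cdot,\oplus)$ be any semifield. Put $R=\mathbb{ZP}$, which is a domain, and $R_+=\mathbb Z_{\ge0}\mathbb P$. Let $\mathcal F$ be the fraction field of $R[x_1,x_2,x_3]$. We write $f\sim g$, and call $f$ and $g$ *proportional*, if $f\in\mathbb Pg$.

We use the standard definitions of [FZ], with $[h]_+=\max(h,0)$. Mutation of a seed $(H,\mathbf x,\mathbf y)$ in direction $k$ is an involution. It negates row and column $k$ of $H$ and adds $\operatorname{sgn}(h_{ik})[h_{ik}h_{kj}]_+$ to every other entry $h_{ij}$. It replaces $x_k$ and the coefficients by
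$$
x_k'=\frac{y_k\prod_i x_i^{[h_{ik}]_+}+\prod_i x_i^{[-h_{ik}]_+}}{r\,x_k},\qquad
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[h_{kj}]_+}r^{-h_{kj}}\quad(j\ne k),
\tag{M}
$$
where $r=y_k\oplus1$.

Fix arbitrary $y_1,y_2,y_3\in\mathbb P$. Let $\mathcal A$ be the $R$-algebra generated by all cluster variables obtained from the seed
$$
\bigl(H,\ (x_1,x_2,x_3),\ (y_1,y_2,y_3)\bigr),\qquad
H=\begin{pmatrix}0&1&1\\-1&0&1\\-1&-1&0\end{pmatrix}.
$$
A *cluster monomial* is a product of nonnegative powers of the variables of one cluster. An element of $\mathcal A$ is *positive* if, in every cluster, it is a Laurent polynomial with coefficients in $R_+$. An $R$-basis is *atomic* if its $R_+$-linear combinations are exactly the positive elements.

Put $q=y_1y_2y_3$ and
$$
W=\frac{y_2x_1+x_3}{x_2},\quad
Z=\frac{y_1y_3x_1x_2+y_1+x_2x_3}{x_1x_3},\quad
w=\frac W{y_2\oplus1},\quad z=\frac Z{y_1y_3\oplus y_1\oplus1},
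$$
$$
u_0=1,\quad u_1=WZ-y_2-y_1y_3,\quad u_2=u_1^2-2q,\quad u_{n+1}=u_1u_n-qu_{n-1}\ \ (n\ge2).
$$

**Theorem** (Cerulli Irelli [CI, Theorem 2.1]). *The set*
$$
\mathbf B=\{\text{cluster monomials}\}\cup\{u_nw^k,\ u_nz^k: n\ge1,\ k\ge0\}
$$
*is an atomic basis of $\mathcal A$. It is unique up to rescaling its elements by elements of $\mathbb P$.*

### Earlier proofs

The original proof [CI] follows the rank-two work of Sherman and Zelevinsky [SZ]. It computes denominator vectors, $\mathbf g$-vectors and binomial formulas for $F$-polynomials, and it establishes explicit straightening relations. It then separates Newton polygons using two tables of linear forms.

Dupont and Thomas [DT] treat all coefficient-free cluster algebras of type $\widetilde A$, using walk expansions on triangulated annuli and cluster characters. Mandel [M] shows that the theta functions of [GHKK] are atomic for the scattering atlas, and notes that in affine type this atlas agrees with the cluster atlas. Mandel and Qin [MQ] identify bracelets bases, of which $\mathbf B$ is an example, with theta bases. These results are much more general. Mandel's argument is short, but it rests on the construction and positivity of scattering diagrams, and the theta functions must still be identified with $\mathbf B$.

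### What is new

The contribution is the proof. It covers arbitrary coefficients and starts from the mutation rule. It assumes no basis theorem, positivity theorem or expansion formula, and not even the Laurent phenomenon. There are three simplifications.

1. Spanning needs only the fact that certain $2\times2$ determinants lie in $R[W,Z]$. No general formula for them is needed.
2. One matrix proves positivity of all of $\mathbf B$, in both kinds of cluster at once.
3. One grading and evaluation at $1$ replace the Newton polygons. They also give linear independence, so the parametrizations of $\mathbf B$ by $\mathbb Z^3$ in [CI] are not needed.

Several ingredients have precedents. Straightening by induction, and isolating a basis element by a Laurent monomial in a distant cluster, come from [SZ]. Linear recurrences for affine cluster variables are well known [ARS, KS], as are matrix formulas for arcs and loops [MW]. Working with seeds up to rescaling follows Fraser [F]. Setting a cluster equal to $1$ is the construction of unitary friezes [MG]. When only cluster monomials are involved, Proposition 4 below is the known proper Laurent monomial property [CILF]; see [CL, C] for its connection with positivity.

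## 2. The recurrence and the clusters

Put $(c_m,a_m)=(W,y_2)$ for odd $m$, and $(c_m,a_m)=(Z,y_1y_3)$ for even $m$. Then for all $m$,
$$
a_ma_{m+1}=q,\qquad c_mc_{m+1}=u_1+a_m+a_{m+1}.
$$
Define $X_m\in\mathcal F$ for all $m\in\mathbb Z$ by $X_1=x_1$, $X_2=x_2$ and
$$
c_mX_{m+1}=a_mX_m+X_{m+2}.\tag{1}
$$
Thus $X_3=x_3$ and $X_4=(x_2x_3+y_1)/x_1$. Set
$$
D_{i,j}=X_iX_{j+2}-X_{i+2}X_j,\qquad p_m=D_{m,m+1}.
$$

The coefficients in (1) have period two, so each sequence $j\mapsto D_{m,j}$ also satisfies (1). Its values at $j=m-1,m,m+1$ are $-p_{m-1},0,p_m$. Hence $p_m=a_{m-1}p_{m-1}$ and $D_{m,m+2}=c_mp_m$. Since $p_1=y_1$, every $p_m$ lies in $\mathbb P$, and the recurrence gives
$$
D_{i,j}\in R[W,Z]\quad\text{for all }i,j.\tag{2}
$$
The values of $D_{m,m+1}$ and $D_{m,m+2}$ say that
$$
X_mX_{m+3}=X_{m+1}X_{m+2}+p_m,\qquad X_mX_{m+4}=X_{m+2}^2+p_mc_m.\tag{3}
$$
Finally, (1) gives
$$
c_mc_{m+1}X_{m+2}=c_m(a_{m+1}X_{m+1}+X_{m+3})=qX_m+(a_m+a_{m+1})X_{m+2}+X_{m+4},
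$$
that is,
$$
u_1X_{m+2}=qX_m+X_{m+4}.\tag{4}
$$

**Lemma 1.**

(a) *Up to reordering, and rescaling variables by elements of $\mathbb P$, the clusters of $\mathcal A$ are*
$$
C_m=(X_m,X_{m+1},X_{m+2})\quad\text{and}\quad C_m'=(X_m,c_m,X_{m+2})\qquad(m\in\mathbb Z).
$$

(b) *Proportional cluster monomials are equal. The elements $w$ and $z$ are cluster variables.*

*Proof.* (a) For any seed put $\hat y_j=y_j\prod_ix_i^{h_{ij}}$. Call two seeds *similar* if they have the same matrix, the same $\hat y_j$, and proportional cluster variables. For any $r\in\mathbb P$, substitution in (M) gives
$$
x_k'\sim\frac{1+\hat y_k}{x_k}\prod_ix_i^{[-h_{ik}]_+},\qquad
\hat y_k'=\hat y_k^{-1},\qquad
\hat y_j'=\hat y_j\,\hat y_k^{[h_{kj}]_+}(1+\hat y_k)^{-h_{kj}}\quad(j\ne k).
$$
(The last two formulas are the usual rule [FZ, Proposition 3.9]; the factor $r$ cancels.) So mutation is a well-defined involution on similarity classes, and there it may be computed with $r=1$.

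By (3) and induction in both directions from $m=1$, each $C_m$ freely generates $\mathcal F$. By (1), so does each $C_m'$. Consider the seeds
$$
\Sigma_m=\Bigl(H,\ C_m,\ \bigl(p_m,a_m,\tfrac{a_{m+1}}{p_m}\bigr)\Bigr),\qquad
\Sigma_m'=\left(\begin{pmatrix}0&-1&2\\1&0&-1\\-2&1&0\end{pmatrix},\ C_m',\ \bigl(p_m,\tfrac1{a_m},\tfrac q{p_m}\bigr)\right).
$$
The initial seed is $\Sigma_1$. With $r=1$, equations (1) and (3) give the following.

| Seed, direction | New cluster | New coefficients | Resulting seed |
|---|---|---|---|
| $\Sigma_m$, 1 | $(X_{m+3},X_{m+1},X_{m+2})$ | $(1/p_m,\ p_{m+1},\ a_{m+1})$ | $\Sigma_{m+1}$, when read in the order $2,3,1$ |
| $\Sigma_m$, 2 | $(X_m,c_m,X_{m+2})$ | $(p_m,\ 1/a_m,\ q/p_m)$ | $\Sigma_m'$ |
| $\Sigma_m'$, 1 | $(X_{m+4},c_m,X_{m+2})$ | $(1/p_m,\ 1/a_m,\ p_{m+2})$ | $\Sigma_{m+2}'$, when read in the order $3,2,1$ |

These mutations and their inverses connect all the listed seeds, and they account for all three directions at each of them. This proves (a).

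(b) For a nonzero polynomial $f$ in $x_1,x_2,x_3$ with coefficients in $R_+$, define $\pi(f)\in\mathbb P$ by setting each $x_i=1$ and replacing $+$ by $\oplus$. The map $\pi$ respects sums and products, so it extends to ratios of such polynomials. By (M) and induction, $\pi$ sends every cluster variable to $1$. As $\pi$ fixes $\mathbb P$, proportional cluster monomials are equal. Also $\pi(w)=\pi(z)=1$, so $w$ and $z$ are the cluster variables proportional to $W$ and $Z$. ∎

In particular, $\mathcal A$ is generated over $R$ by $W$, $Z$ and the $X_m$, and $\mathbf B\subset\mathcal A$. Rescaling a cluster only multiplies Laurent coefficients by elements of $\mathbb P$. We may therefore take all Laurent expansions in the triples $C_m$ and $C_m'$, which we also call clusters.

## 3. Spanning

**Proposition 2.** *The set $\mathbf B$ spans $\mathcal A$ over $R$.*

*Proof.* We show that every product $N=W^\alpha Z^\beta X_{m_1}\cdots X_{m_d}$ lies in the span. We use lexicographic induction on
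$$
\bigl(d,\ \alpha+\beta,\ m_1^2+\dots+m_d^2\bigr)\in\mathbb Z_{\ge0}^3.
$$

Suppose $d=0$. Since $WZ\in u_1+R$, the product $N$ is a power of $W$ or of $Z$ times a polynomial in $u_1$. That polynomial is an $R$-linear combination of the $u_n$, because $u_n$ is monic of degree $n$ in $u_1$. So $N$ lies in the span.

Suppose $d\ge1$. There are two reductions.

* If the product contains $c_jX_{j+1}$, replace this by $a_jX_j+X_{j+2}$. This preserves $d$ and lowers $\alpha+\beta$.
* If it contains $X_iX_j$ with $j\ge i+3$, replace this by $X_{i+2}X_{j-2}+D_{i,j-2}$. The first term preserves $d$ and $\alpha+\beta$, and lowers the sum of squares by $4(j-i-2)>0$. By (2), the second term gives products with smaller $d$.

If neither reduction applies, let $m$ be the least of $m_1,\dots,m_d$. All these indices lie in $\{m,m+1,m+2\}$. The factor $c_{m-1}=c_{m+1}$ is absent, and $c_m$ and $X_{m+1}$ are not both present. So $N$ is a monomial in $C_m$ or in $C_m'$. ∎

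## 4. Positivity

Fix $m$ and put
$$
t=\frac{X_{m+2}}{X_m},\qquad s=\frac qt,\qquad e=\frac{p_mc_m}{X_mX_{m+2}},\qquad
M=\begin{pmatrix}t&1\\et&s+e\end{pmatrix}.
$$
By (4) and (3),
$$
u_1=s+X_{m+4}/X_{m+2}=s+t+e.\tag{5}
$$
So $M$ has trace $u_1$ and determinant $q$. The Cayley–Hamilton theorem gives
$$
u_n=\operatorname{tr}M^n\qquad(n\ge1).\tag{6}
$$

**Proposition 3.** *Every element of $\mathbf B$ is positive.*

*Proof.* Let $L$ be the semiring of polynomials with coefficients in $R_+$ in
$$
X_m^{\pm1},\quad X_{m+2}^{\pm1},\quad X_{m+1},\quad c_m.
$$
By (1), every element of $L$ is a Laurent polynomial with coefficients in $R_+$ in both $C_m$ and $C_m'$. Since $m$ is arbitrary, it suffices to show that $L$ contains all $u_n$, all $X_j$, and $c_{m+1}$.

The entries of $M$ lie in $L$, so $u_n\in L$ by (6).

Consider the column vectors
$$
v_j=(X_j,\ X_{j+2}-tX_j)^{\mathsf T}=(X_j,\ D_{m,j}/X_m)^{\mathsf T}.
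$$
By (5) and (4),
$$
Mv_j=\bigl(X_{j+2},\ (u_1-t)X_{j+2}-qX_j\bigr)^{\mathsf T}=v_{j+2}.
$$
Three consecutive vectors are
$$
v_{m-1}=\begin{pmatrix}(X_mX_{m+1}+p_{m-1})/X_{m+2}\\-p_{m-1}/X_m\end{pmatrix},\qquad
v_m=\begin{pmatrix}X_m\\0\end{pmatrix},\qquad
v_{m+1}=\begin{pmatrix}X_{m+1}\\p_m/X_m\end{pmatrix}.
$$
The set $L\times L$ contains $v_m$ and $v_{m+1}$ and is preserved by $M$. The set $L\times(-L)$ contains $v_m$ and $v_{m-1}$ and is preserved by
$$
M^{-1}=q^{-1}\begin{pmatrix}s+e&-1\\-et&t\end{pmatrix}.
$$
Hence $X_j\in L$ for every $j$. Finally, $c_{m+1}=(a_{m+1}X_{m+1}+X_{m+3})/X_{m+2}\in L$. ∎

It follows that $\mathcal A\subset R[C^{\pm1}]$ for each cluster $C$. So $R[C^{\pm1}]$ is the localization of $\mathcal A$ at the three members of $C$.

## 5. Isolating one element of $\mathbf B$

**Proposition 4.** *Let $S\subset\mathbf B$ be finite and let $b\in S$. There are a cluster $C$ and a Laurent monomial $\mu$ in $C$ such that the coefficient of $\mu$ in $b$ lies in $\mathbb P$, and $\mu$ occurs in no other element of $S$.*

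*Proof.* Each element of $\mathbf B$ has one of two types.

* **Type I:** a cluster monomial that is proportional to a monomial in some $C_j$ or $C_j'$ having at least one factor $X_i$.
* **Type II:** $u_nw^k$ or $u_nz^k$, with $n,k\ge0$.

If $b$ has type I, let $\mu\sim b$ be such a monomial, and let $C$ be its cluster, say $C_m$ or $C_m'$. The coefficient of $\mu$ in $b$ clearly lies in $\mathbb P$.

If $b$ has type II, choose the parity of $m$ so that $b\sim u_nc_m^k$. Take $m$ so large that every type I element of $S$ comes from a cluster $C_j$ or $C_j'$ with $j<m$. Put
$$
C=C_m',\qquad \mu=t^nc_m^k.
$$

In both cases we use the notation of Section 4 for this $m$. We now determine which $b'\in S$ contain $\mu$.

**Case 1: $b'$ has type II.** Grade $R[C^{\pm1}]$ by total degree in those $X_i$ that belong to $C$. Then $t$, $s$ and $c_m$ are homogeneous of degree $0$ (for $C=C_m$, use (1)), and $e$ is homogeneous of degree $-2$. By (5),
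$$
c_mc_{m+1}=t+s+e+a_m+a_{m+1}.
$$
Thus $c_{m+1}$ has no term of positive degree, and neither does any element of $R[W,Z]$. If $b$ has type I, then $\deg\mu>0$, so $\mu$ does not occur in $b'$.

If $b$ has type II, then $C=C_m'$ and $\deg\mu=0$. The degree-zero part of $b'$ is obtained by setting $e=0$, which makes $M$ triangular. By (6), the degree-zero part of $u_i$ is therefore
$$
f_0=1,\qquad f_i=t^i+q^it^{-i}\quad(i\ge1).
$$
Now $b'$ is proportional either to $u_ic_m^l$ with $l\ge0$, or to $u_ic_{m+1}^l$ with $l\ge1$. These have degree-zero parts
$$
f_i\,c_m^l\qquad\text{and}\qquad f_i\,(t+qt^{-1}+a_m+a_{m+1})^l\,c_m^{-l}.
$$
Since $n,k\ge0$, the monomial $t^nc_m^k$ never occurs in the second expression. It occurs in the first exactly when $(i,l)=(n,k)$, and then with coefficient $1$. So $\mu$ occurs in $b'$ exactly when $b'=b$, and its coefficient in $b$ lies in $\mathbb P$.

**Case 2: $b'$ has type I.** Let $b'$ come from the cluster $E=C_j$ or $C_j'$, where $j<m$ if $b$ has type II. Define a ring homomorphism $\varepsilon:\mathcal A\to\mathbb Z$ by expanding in $E$ and sending the members of $E$ and all elements of $\mathbb P$ to $1$. Then $\varepsilon(b')=1$.

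By Proposition 3, all $\varepsilon(X_i)$ and $\varepsilon(c_i)$ are positive integers. Hence $\varepsilon$ extends to a homomorphism $R[C^{\pm1}]\to\mathbb Q$ that is positive on every Laurent monomial.

Suppose that $\mu$ occurs in $b'$. By Proposition 3 we can write $b'=\sum_\nu r_\nu\nu$, where the $\nu$ are distinct Laurent monomials in $C$ and $r_\nu\in R_+\setminus\{0\}$. Each $\varepsilon(r_\nu)$ is a positive integer, so
$$
1=\sum_\nu\varepsilon(r_\nu)\,\varepsilon(\nu)\ \ge\ \varepsilon(\mu).\tag{7}
$$
Equality forces $\mu$ to be the only term and $\varepsilon(r_\mu)=1$, which means $b'\sim\mu$.

If $b$ has type I, or type II with $n=0$, then $b$ is a cluster monomial and $\mu\sim b$. So $\varepsilon(\mu)$ is a positive integer, and equality holds in (7). Thus $b'\sim b$, and $b'=b$ by Lemma 1(b).

There remains $\mu=t^nc_m^k$ with $n\ge1$. By (3),
$$
\frac{X_{i+3}}{X_{i+1}}=\frac{X_{i+2}}{X_i}+\frac{p_i}{X_iX_{i+1}},
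$$
so the ratio $\varepsilon(X_{i+2})/\varepsilon(X_i)$ strictly increases with $i$. It equals $1$ at $i=j$, because $X_j$ and $X_{j+2}$ belong to $E$. Since $m>j$, we get $\varepsilon(t)>1$. Hence $\varepsilon(\mu)>1$, contradicting (7). ∎

## 6. Proof of the theorem

Let $f\in\mathcal A$. By Proposition 2, we can write $f=\sum_{b\in S}\lambda_bb$ with $S\subset\mathbf B$ finite and $\lambda_b\in R$. By Proposition 4, in any such expression each $\lambda_b$ is proportional to a Laurent coefficient of $f$ in some cluster.

Taking $f=0$ shows that $\mathbf B$ is linearly independent. Taking $f$ positive shows that all $\lambda_b$ lie in $R_+$. Conversely, every $R_+$-linear combination of $\mathbf B$ is positive by Proposition 3. So $\mathbf B$ is an atomic basis.

For any atomic basis $\mathbf B'$, the positive elements form the free commutative monoid, under addition, on the set $\mathbb P\mathbf B'$. So $\mathbb P\mathbf B'$ is the set of nonzero positive elements that are not sums of two nonzero positive elements. This set does not depend on $\mathbf B'$. Hence $\mathbb P\mathbf B'=\mathbb P\mathbf B$, which is the asserted uniqueness. ∎
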